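\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hy}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\til}{\widetilde}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Cannon-Thurston Maps and Vertical Walls]{Cannon-Thurston Maps,
i-bounded Geometry and Vertical Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mj's theorem that surface Kleinian groups of
i-bounded geometry, with or without punctures, admit Cannon-Thurston maps and
so have locally connected limit sets. The proof adds up Euclidean diameters
along the vertical lines of the model manifold, and then uses the fact that a
vertical wall separates.
\end{abstract}

\maketitle

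\tableofcontents

\section{Introduction}

Mj \cite{mj-ibdd} introduced hyperbolic 3-manifolds of {\bf i-bounded
geometry} and proved that they admit Cannon-Thurston maps. His proof builds a
ladder over each geodesic of the surface, retracts the universal cover onto
the ladder in an electric metric, and recovers hyperbolic geodesics from
electric ones. Cusps require a further round of such comparisons. His proof
for general surface groups \cite{mj-split} elaborates the same scheme; see
\cite{mj-icm} for a survey.

Here we give a direct proof. It uses no ladders, retractions or relative
hyperbolicity, and not even the stability of quasigeodesics. The reader needs
only: \\
1) the elementary geometry of the ball model of $\Hy^3$; \\
2) the definition of a quasi-isometry; \\
3) the standard picture of a cusp in a surface or in a convex core
\cite[Chapter 8]{thurston}.

\subsection{Statement of Results}

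We prove the main theorem of \cite{mj-ibdd}.

\smallskip

\noindent {\bf Theorem \ref{main}:} {\it Let $S^h$ be a finite area
hyperbolic surface and let $J$ be $[0,\infty)$ or $\R$. Suppose that the
hyperbolic 3-manifold $M^h \cong S^h \times J$ has i-bounded geometry, and
that $i : S^h \to M^h$ is a type-preserving homotopy equivalence. Then its
lift $\tilde i : \til{S^h} \to \til{M^h}$ has a continuous extension
$\hat i : \widehat{S^h} \to \widehat{M^h}$ to the compactifications, and the
limit set is locally connected.}

\smallskip

The extension is called a {\bf Cannon-Thurston map}. As explained in
\cite{mj-ibdd}, the theorem includes these earlier cases: \\
1) fibers of closed hyperbolic surface bundles (Cannon and Thurston
\cite{CT}); \\
2) closed surface groups of bounded geometry (Minsky \cite{minsky-jams}; see
also \cite{mitra}); \\
3) punctured surface groups of bounded geometry (Bowditch \cite{bowditch}); \\
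4) degenerate punctured torus groups (McMullen \cite{mcmullen}), for which
the model is supplied by Minsky \cite{minsky-torus}.

\subsection{Cannon-Thurston Maps and Vertical Walls}

The universal cover of the model is a product $\til S \times J$. We map it to
the ball model of $\Hy^3$ and measure sets by their {\em Euclidean} diameter.
There are three steps.

\smallskip

\noindent $\bullet 1$ {\it Distant vertical lines are small.} The part of
$\{x\} \times J$ in the $n$-th block has diameter $O(|n|^{-3/2})$, however
deep a Margulis tube it crosses, and this is summable. \\
$\bullet 2$ {\it Distant walls are small.} A distant lift $\ell$ of a fixed
closed geodesic is small because the group is discrete. By the first step the
wall $\ell \times J$ is small too. \\
$\bullet 3$ {\it Distant half-planes are small.} Seen from the center of the
ball, the half-plane cut off by $\ell$ is hidden behind the wall.

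\smallskip

\noindent The third step gives the Cauchy criterion for $\tilde i$ at
infinity.

Several of these ideas have a history. Separation by vertical planes goes back
to Cannon and Thurston \cite{CT}. Miyachi \cite{miyachi} and Souto
\cite{souto} obtain walls for free groups of bounded geometry by flowing
closed curves out an end (see the account in \cite[Section 1.1]{mj-kl}). These
arguments, like those with ladders, depend on showing that the walls are
quasiconvex. The argument closest to ours is Frankel's
\cite[Section 2.2]{frankel}, on quasigeodesic flows in closed manifolds. He
notes that distant flow lines have small Euclidean diameter, and combines this
with separation. Summing Euclidean lengths, and Lemma \ref{floyd} which
permits this in the presence of cusps, are due to Floyd \cite{floyd}. Treating
low and high blocks separately, as in Proposition \ref{lines}, follows
\cite{mitra, mj-ibdd}.

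What we add is the estimate for vertical lines in the presence of tubes and
cusps, and the observation that it makes quasiconvexity unnecessary once the
walls are erected over closed geodesics.

\section{Preliminaries}

\subsection{Hyperbolic Space}

We regard $\Hy^3$ as the unit ball, with center $o$ and hyperbolic metric $d$.
Throughout, $\diam$ means {\bf Euclidean} diameter, and $\delta(p) = 1-|p|$.
The following estimates are standard.

\begin{lemma}\label{ball}
Let $p,p' \in \Hy^3$ and let $Z \subset \Hy^3$ be hyperbolically convex. Then
\begin{enumerate}
\item $\delta(p) \leq 2e^{-d(o,p)}$;
\item $|p-p'| \leq e^{d(p,p')}\,\delta(p)$;
\item $\diam Z \leq 16\, e^{-d(o,Z)}$.
\end{enumerate}
\end{lemma}

\noindent {\bf Proof:} (1) follows from $|p| = \tanh (d(o,p)/2)$. The
hyperbolic length element is at least $|dp|/\delta$, and
$\delta \leq \delta(p)+s$ after Euclidean length $s$ along a path from $p$. So
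$d(p,p') \geq \log (1+|p-p'|/\delta(p))$, which gives (2). For (3), take a
geodesic segment in $Z$ and let $u$ be its point nearest to $o$. By the cosine
rule, a point of the segment at distance $s$ from $u$ is at distance at least
$d(o,u)+s-\log 4$ from $o$. Now integrate (1) along the segment. $\Box$

\smallskip

\noindent {\bf Surfaces and Cusps}\\
Fix finitely many closed geodesics that cut $S^h$ into disks and
once-punctured disks. Their lifts form a locally finite family $\LL$ of lines
in $\til{S^h} = \Hy^2$.

Write $M^h = Y/\Gamma$, with $\Gamma$ a Kleinian group. Here $Y = \Hy^3$ if
$J = \R$, and $Y$ is the convex hull of the limit set if $J = [0,\infty)$. The
compactification $\widehat{M^h}$ is the closure of $Y$ in the closed ball.

Let $S$ and $M$ be obtained from $S^h$ and $M^h$ by deleting small open cusp
neighborhoods with disjoint closures. Thus
$$\til S = \Hy^2 \setminus \bigcup_b D_b, \qquad
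\til M = Y \setminus \bigcup_b H_b,$$
where the horodisks $D_b$ and horoballs $H_b$ are indexed by the boundary
components $b$ of $\til S$. We take the neighborhoods so small that the closed
horodisks miss the lines of $\LL$, and each $Y \cap \partial H_b$ is a
Euclidean plane or half-plane. (The boundary of a convex core is totally
geodesic near a cusp.) If $S^h$ is closed, every mention of $b$ can be
ignored.

As usual, a type-preserving map is understood to be proper and to send cusps
into cusps, as the inclusion of a level surface does. So $f = \tilde i$ is
proper and equivariant. We may assume that $f(\til S) \subset \til M$ and
$f(D_b) \subset \overline{H_b}$, since changing $i$ by a compactly supported
homotopy does not affect limits at infinity, by Lemma \ref{ball}(2). Choose
$x_0 \in \til S$ on no line of $\LL$, and normalize so that $f(x_0) = o$.

Let $d_M \geq d$ be the path metric of $\til M$.

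\begin{lemma}[cf.\ \cite{floyd}]\label{floyd}
For $p \in \til M$ we have $d_M(o,p) \leq e^{d(o,p)/2}$.
\end{lemma}

\noindent {\bf Proof:} If the geodesic $[o,p] \subset Y$ crosses $H_b$ in an
arc of length $s$, replace that arc by the Euclidean segment in
$Y \cap \partial H_b$ with the same ends. Its length is $2\sinh(s/2)$. This
function of $s$ is superadditive and at least $s$, so the new path has length
at most $2\sinh(d(o,p)/2)$. $\Box$

\subsection{i-bounded Geometry}

We recall the model from \cite[Section 2.2]{mj-ibdd}.

\smallskip

\noindent {\bf Thick Blocks}\\
These are the universal curves, with cusps removed, over uniformly thick
Teichm\"uller segments of bounded length. We only use that they are uniformly
bi-Lipschitz to $S \times [0,1]$.

\smallskip

\noindent {\bf Thin Blocks}\\
Give $S \times [0,3]$ the product metric, and take a simple closed geodesic
$\sigma$ from a fixed finite list. Its collar $N_\epsilon(\sigma)$ lies in the
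interior of $S$. Write $N_\epsilon(\sigma) \times [1,2] = \sigma \times
\Delta$, where $\Delta$ is a rectangle. Replace this solid torus by a {\bf
Margulis tube} $\Theta$, the quotient of the $r$-neighborhood of a line in
$\Hy^3$ by a loxodromic with that axis. The tube is foliated by totally
geodesic {\bf meridian disks} perpendicular to its core. Their boundaries are
glued to the translates along $\sigma$ of a straight curve that runs once
around $\partial\Delta$ and $k$ times around $\sigma$. No bound is imposed on
the twist $k$ or on the radius $r$.

\smallskip

\noindent {\bf The Model Manifold}\\
A model is a stack of thick and thin blocks $B_n$, $n \in J \cap {\mathbb Z}$,
glued top to bottom and given the path metric. The bottom of $B_0$ is
identified with $S$. Let $(X,d_X)$ be the universal cover. It is homeomorphic
to $\til S \times J$.

\smallskip

\noindent {\bf Definition:} $M^h$ has {\bf i-bounded geometry} if, for some
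model and some $K \geq 1$, there is a map $q : X \to \til M$ with $K$-dense
image such that
$$K^{-1} d_X(z,z') - K \leq d_M(q(z),q(z')) \leq K d_X(z,z') + K,$$
and which respects the base surface and the cusps:
\begin{itemize}
\item[(Q1)] $q(x,0) = f(x)$ for $x \in \til S$;
\item[(Q2)] $q(b \times J)$ and $Y \cap \partial H_b$ are within Hausdorff
$d_M$-distance $K$, for all $b$.
\end{itemize}
We do not require $q$ to be continuous.

\smallskip

\noindent {\bf Note:} (Q1) and (Q2) spell out the identification of $M$ with
its model made in \cite[Sections 6 and 7.1]{mj-ibdd}. Every equivariant
quasi-isometry satisfies them after a bounded change. For (Q1) this is the
compactness of $S$. For (Q2), the generator of the stabilizer of $b$ has
bounded displacement on $b \times J$, hence on $q(b \times J)$, which therefore
stays near $\partial H_b$. Modulo this stabilizer, $q$ then induces a
quasi-isometric embedding between two annuli, both quasi-isometric to $J$. Such
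a map is coarsely onto.

\smallskip

From now on, $C$ denotes a constant that depends only on the data fixed above
and may change from line to line.

\section{Vertical Lines}

\subsection{Product Structure of Building Blocks}

We first choose the vertical direction so that all the twisting takes place
inside meridian disks.

\begin{lemma}\label{product}
There are a constant $A$ and a product structure $S \times J$ on the model,
with $B_n = S \times [n,n+1]$, such that:
\begin{enumerate}
\item every path from the bottom of $B_n$ to its top has length at least
$1/A$;
\item every segment $\{x\} \times [n,n+1]$ consists of at most two arcs of
length at most $A$, and at most one arc lying in a meridian disk.
\end{enumerate}
\end{lemma}

\noindent {\bf Proof:} Item (1) is clear, and so is (2) for thick blocks. For a
thin block, first make $\Delta$ a round disk, by a bi-Lipschitz change of
coordinates near $\sigma \times \Delta$ that preserves the
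$\sigma$-coordinate. The constant is uniform, as there are finitely many
$\sigma$.

The boundary of each meridian disk projects homeomorphically onto
$\partial \Delta$. By coning, we identify $\Theta$ with $S^1 \times \Delta$ so
that the meridian disks are the slices $\{\theta\} \times \Delta$ and the
gluing preserves the $\partial\Delta$-coordinate. Now start at the bottom of
the block and move vertically. On meeting $\Theta$, cross it along a vertical
chord of a slice $\{\theta\} \times \Delta$, and then continue vertically to
the top. These arcs vary continuously with the starting point, and exactly one
passes through each point of the block. So they define a product structure
satisfying (2). Finally, concatenate the arcs of successive blocks. $\Box$

\smallskip

We use this product structure on $X = \til S \times J$, and put
$z_0 = (x_0,0)$.

\subsection{Diameters of Vertical Lines}

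The {\bf depth} $t(z)$ of $z \in X$ is its distance from the complement of the
lifted open tubes. In particular $z_0$ and the points of each $b \times J$
have depth zero.

\begin{lemma}\label{block}
For all $x \in \til S$ and all $n$,
$$\diam q(\{x\} \times [n,n+1]) \leq C (1+|n|)^{-3/2}.$$
\end{lemma}

\noindent {\bf Proof:} Let $z \in \til S \times [n,n+1]$. We bound
$\delta(q(z))$ in two ways.

By Lemma \ref{product}(1), $d_M(o,q(z)) \geq (|n|-1)/(AK) - K$. Lemmas
\ref{ball}(1) and \ref{floyd} give $\delta(q(z)) \leq 2\,d_M(o,q(z))^{-2}$.
Since also $\delta \leq 1$, we get
\begin{equation}\label{height}
\delta(q(z)) \leq C(1+|n|)^{-2}.
\end{equation}

Next, follow the geodesic from $q(z)$ towards $o$ until it first reaches $o$ or
some $\partial H_b$. This arc lies in $\til M$. By (Q1) or (Q2), it ends within
$d_M$-distance $K$ of the image of a point of depth zero. So its length is at
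least $t(z)/K - 2K$, and Lemma \ref{ball}(1) gives
\begin{equation}\label{depth}
\delta(q(z)) \leq C e^{-t(z)/K}.
\end{equation}

Take the geometric mean of (\ref{height}) and (\ref{depth}) with weights $3/4$
and $1/4$. By Lemma \ref{ball}(2), whenever $d_X(z,z') \leq 1$ we have
\begin{equation}\label{step}
|q(z)-q(z')| \leq e^{2K}\delta(q(z)) \leq C (1+|n|)^{-3/2} e^{-t(z)/(4K)}.
\end{equation}
Summing (\ref{step}) over unit steps shows that an arc of length at most $A$ in
$\til S \times [n,n+1]$ has image of diameter at most $C(1+|n|)^{-3/2}$. The
same bound holds for a radius of a lifted meridian disk in this block, whatever
its length. Indeed, the point at distance $j$ from its outer end has depth $j$,
and $\sum_{j \geq 0} e^{-j/(4K)} < \infty$. All radii contain the center, so
twice this bound holds for the whole disk. Now apply Lemma \ref{product}(2).
$\Box$

\begin{prop}\label{lines}
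$\diam q(\{x\} \times J) \to 0$ as $x$ leaves every compact subset of
$\til S$.
\end{prop}

\noindent {\bf Proof:} Fix $N$. By Lemma \ref{product}(2), the part of
$\{x\} \times J$ in the finitely many blocks with $|n| \leq N$ has
$d_X$-diameter bounded independently of $x$. Its image contains $f(x)$. Apply
Lemma \ref{ball}(2) to this part and Lemma \ref{block} to the rest:
$$\diam q(\{x\} \times J) \leq C_N\, \delta(f(x)) +
C\sum_{|n| > N} (1+|n|)^{-3/2},$$
where $C_N$ does not depend on $x$. The second term is small for large $N$. For
fixed $N$ the first tends to zero, because $f$ is proper. $\Box$

\section{Construction of Walls}

For $\ell \in \LL$, let $U_\ell \subset \Hy^2$ be the closed half-plane bounded
by $\ell$ that does not contain $x_0$. The {\bf wall} over $\ell$ is
$$W_\ell = q(\ell \times J).$$
We write $\ell \to \infty$ when $\ell$ leaves every finite subset of $\LL$.

\subsection{Diameters of Walls}

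\begin{lemma}\label{walls}
$\diam W_\ell \to 0$ as $\ell \to \infty$.
\end{lemma}

\noindent {\bf Proof:} Identify $\pi_1(S^h)$ with $\Gamma$, and let $g_\ell$
generate the stabilizer of $\ell$. Distinct lines give distinct elements. The
lines cover finitely many closed geodesics, so by equivariance there is a
constant $L$ such that, for all $\ell$,
$$f(\ell) \subset Z_\ell = \{ p \in \Hy^3 : d(p,g_\ell\, p) \leq L \}.$$
The set $Z_\ell$ is convex, since displacement functions are convex
\cite[II.6.2]{BH}. Also $d(o,g_\ell\, o) \leq 2d(o,Z_\ell)+L$, so
$d(o,Z_\ell) \to \infty$ by discreteness. Lemma \ref{ball}(3) now gives
$\diam f(\ell) \to 0$. By (Q1),
$$\diam W_\ell \leq \diam f(\ell) +
2 \sup_{x \in \ell} \diam q(\{x\} \times J).$$
The last term tends to zero by Proposition \ref{lines}, as $\LL$ is locally
finite. $\Box$

\subsection{Separation}

The set $\ell \times J$ separates $X$. The next lemma carries this fact across
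the quasi-isometry.

\begin{lemma}\label{separate}
There exists $R$ such that, for all $\ell \in \LL$ and $y \in U_\ell$, the
geodesic $[o,f(y)]$ passes within hyperbolic distance $R$ of $W_\ell$.
\end{lemma}

\noindent {\bf Proof:} If $y$ lies in a horodisk $D_b$, stop the geodesic at
its first point on $\partial H_b$; note that then $b \subset U_\ell$. In either
case we have a segment in $Y$ with both ends in $\til M$. Subdivide it at
points $o = p_0, p_1, \dots, p_m$ of $\til M$, so that each $[p_j,p_{j+1}]$
either \\
1) lies in $\til M$ and has length at most $1$, or \\
2) has both ends on one horosphere $\partial H_{b'}$.

For $j \geq 1$ choose $z_j \in X$ with $d_M(q(z_j),p_j) \leq K$. By (Q1) and
(Q2), we can take $z_m = (y,0)$ if $y \in \til S$, and $z_m \in b \times J$ if
$y \in D_b$. Put $K_1 = K(3K+1)$. In case 1), join $z_j$ to $z_{j+1}$ by a path
of length at most $K_1$. In case 2), (Q2) lets us join each of them to
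$b' \times J$ by a path of length at most $K_1$, and we connect the two new
ends inside $b' \times J$.

The result is a path in $X$ from $z_0$ to $z_m$. Its projection to $\til S$
runs from $x_0$ to a point of $U_\ell$, so the path meets $\ell \times J$ at
some point $z$. Since $\ell$ misses $\partial \til S$, the point $z$ lies in no
$b' \times J$. Hence it is within $K_1$ of some $z_j$, and
$d(q(z),p_j) \leq KK_1+2K$. $\Box$

\begin{prop}\label{halfplanes}
$\diam f(U_\ell) \to 0$ as $\ell \to \infty$.
\end{prop}

\noindent {\bf Proof:} Let $y \in U_\ell$. Take $p \in [o,f(y)]$ and
$w \in W_\ell$ with $d(p,w) \leq R$. Then $|p-w| \leq e^R \delta(w)$. The
segment $[o,f(y)]$ lies on a radius of the ball, so
$$|f(y)-p| \leq \delta(p) \leq \delta(w) + |p-w|.$$
Moreover $\delta(w) \leq \diam W_\ell$, because $W_\ell$ contains $f(\ell)$,
which accumulates on the unit sphere. Thus every point of $f(U_\ell)$ is within
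Euclidean distance $(1+2e^R)\diam W_\ell$ of $W_\ell$. Lemma \ref{walls}
finishes the proof. $\Box$

\section{Cannon-Thurston Maps}

\begin{theorem}\label{main}
Let $S^h$ be a finite area hyperbolic surface and let $J$ be $[0,\infty)$ or
$\R$. Suppose that the hyperbolic 3-manifold $M^h \cong S^h \times J$ has
i-bounded geometry, and that $i : S^h \to M^h$ is a type-preserving homotopy
equivalence. Then its lift $\tilde i : \til{S^h} \to \til{M^h}$ has a
continuous extension $\hat i : \widehat{S^h} \to \widehat{M^h}$ to the
compactifications, and the limit set is locally connected.
\end{theorem}

\noindent {\bf Proof:} For the extension, it is enough to show that $f(y)$
converges in the closed ball as $y \in \Hy^2$ tends to any given
$\xi \in \partial\Hy^2$. The lines of $\LL$ cut $\Hy^2$ into closed convex
tiles. Consider the ray $[x_0,\xi)$.

\smallskip

\noindent {\bf Surfaces Without Punctures}\\
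The tiles are compact, so the ray crosses infinitely many lines $\ell \in \LL$.
For each of them, $U_\ell$ contains all $y$ sufficiently near $\xi$. By
Proposition \ref{halfplanes} and the Cauchy criterion, $f(y)$ converges.

\smallskip

\noindent {\bf Surfaces With Punctures}\\
The same argument applies unless the ray eventually stays in the interior of
one tile $P$. In that case $P$ covers a once-punctured disk. So $P$ contains a
horodisk $D_b$, the set $P \setminus D_b$ is compact modulo the stabilizer of
$b$, and each line of $\LL$ meets $P$ in a compact set. By equivariance, $f(P)$
lies within bounded hyperbolic distance of $H_b$. As $f$ is proper, $f(y')$
tends to the point at infinity $\eta$ of $H_b$ when $y' \in P$ leaves every
compact set.

As $y \to \xi$, the segments $[x_0,y]$ converge to the ray. So they eventually
meet $P$, and the last point $y'$ of $[x_0,y]$ in $P$ leaves every compact set.
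If $y' \neq y$, then the segment crosses some $\ell \in \LL$ at $y'$, and both
$y$ and $y'$ lie in $U_\ell$. Here $\ell \to \infty$, because each
$\ell \cap P$ is compact. Proposition \ref{halfplanes} gives
$|f(y)-f(y')| \to 0$, so $f(y) \to \eta$.

\smallskip

\noindent {\bf The Limit Set}\\
Since $f$ is proper, $\hat i(\partial\Hy^2)$ is the set of accumulation points
of $f(\Hy^2)$ on the sphere. It is also the limit set of $\Gamma$, because the
orbit of $x_0$ accumulates on all of $\partial\Hy^2$. A continuous image of a
circle in a metric space is locally connected \cite{HY}. $\Box$

\end{document}
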